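\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Done}{\mathcal D_1}
\newcommand{\M}{\mathcal M}
\newcommand{\NA}{\mathcal N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\fo}{\mathrm{fo}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

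\title[The One-One Degrees Are Not Rigid on Any Cone]
{The One-One Degrees with Join\\ Are Not Rigid on Any Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the one-one degrees, equipped with both their order and the
join operation $\oplus$, have $2^{2^{\aleph_0}}$ automorphisms. Every cone
has that many automorphisms, and there is a family of that size in which no
two automorphisms agree on a cone. Thus the fixed-cone theorems for the
Turing and truth-table degrees have no analogue for one-one reducibility,
and the structure is not biinterpretable with second-order arithmetic, even
with parameters. We also show that the full symmetric group on $\N$ acts
faithfully on the partial order of c.e.\ one-one degrees above any
incomplete one, and that $\oplus$ is not definable from the order.

The main proof first builds a tower of finite partitions that is homogeneous
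for all $\Sigma^0_2$ sets. The tower yields a divisible infinitesimal
difference of two degrees. Translating each degree by a suitable rational
multiple of this difference gives the automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the automorphisms of the structure
$(\Done,\leq,\oplus)$ of one-one degrees. By Myhill's theorem its elements
are the computable isomorphism types of subsets of $\N$, and $\oplus$ is
their disjoint union. This operation is not in general a least upper bound,
so an automorphism of the order need not preserve it. Complementation
preserves both $\leq$ and $\oplus$, and the rigidity problem therefore takes
the following form.
\begin{quote}
\emph{Does the structure determine every one-one degree up to
complementation, or at least every sufficiently large one?}
\end{quote}
We write $\cont=2^{\aleph_0}$, and call the set of degrees above a given
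degree a \emph{cone}.

The neighbouring reducibilities suggest opposite answers. The
characterization of the many-one degrees by Ershov and Palyutin
\cite{Ershov,Palyutin} yields $2^{\cont}$ automorphisms of that structure;
see \cite[Chapter~VI]{Odifreddi}. On the other hand, Nerode and Shore
\cite{NS} proved that every automorphism of the Turing degrees is the
identity on a cone, and Anderson \cite{Anderson} proved the same for the
truth-table degrees. Building on work of Slaman and Woodin \cite{SW}, a
recent preprint \cite{OpenAI} proves that the Turing degrees are rigid.

For one-one reducibility, the closest earlier result is due to Andrews and
Sorbi \cite[Section~11]{AS}. They constructed continuum many automorphisms
of the degrees of c.e.\ equivalence relations, and observed that the same
argument applies to the partial order of c.e.\ one-one degrees. The argument
slides chains of type $\mathbb Z$ whose consecutive members differ by a
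single point. Adding a point has no effect on any degree above the degree
$\mathbf0$ of the infinite and coinfinite computable sets, so this method
does not reach the cone above $\mathbf0$. We know of no earlier automorphism
that preserves $\oplus$, other than the identity and complementation.

Our starting point is the recent work on the one-one degrees inside a
bounded finite-one degree. Answering a question of Richter, Stephan, and
Zhang \cite{RSZ}, Cintioli \cite{Cintioli} showed that these can form
exactly a dense linear order. We show that local structures of this kind can
be designed to have symmetries that extend to all one-one degrees.

\medskip
\noindent\textbf{Main Theorem (Corollary~\ref{cor:main}).}
{\itshape The structure $(\Done,\leq,\oplus)$ has exactly $2^{\cont}$
automorphisms. More precisely:
\begin{enumerate}
\item for every degree $z$, there are $2^{\cont}$ automorphisms that move
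only degrees strictly above $z$;
\item there are $2^{\cont}$ automorphisms no two of which agree on a cone;
\item every set of fewer than $\cont$ degrees is fixed pointwise by
$2^{\cont}$ automorphisms.
\end{enumerate}
In each case the automorphisms can be chosen to map every bounded finite-one
degree onto itself.}
\medskip

For the order alone, we obtain large nonabelian groups of automorphisms that
already act on the c.e.\ degrees. Let $K$ be the halting problem.

\medskip
\noindent\textbf{Second Theorem (Corollary~\ref{cor:ce}).}
{\itshape Let $z$ be a c.e.\ one-one degree other than that of $K$. Then
$\Sym(\N)$ acts on $(\Done,\leq)$ by automorphisms that preserve every
bounded finite-one degree and move only degrees strictly above $z$, and the
action on the c.e.\ degrees is faithful. Moreover, $\oplus$ is not definable
from $\leq$ with parameters, either in $\Done$ or in the c.e.\ one-one
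degrees.}
\medskip

For the Main Theorem we build a set $U$ whose even and odd halves have
different one-one degrees. Their formal difference $\varepsilon$ is
divisible, and it is so small that any rational multiple of it can be added
to any degree containing a substantial part of $U$. The automorphisms have
the form
\[
  y\longmapsto y+\lambda(y)\varepsilon ,
\]
where $\lambda$ is additive and rational-valued. Such a map respects an
inequality $x\leq y$ if the inequality has room to spare, or if
$\lambda(x)=\lambda(y)$. The difficulty is to show that the inequalities
without room do not force $\lambda$ to vanish. The key fact is that a sum of
two such inequalities again has no room (Lemma~\ref{lem:tight}). To obtain
it, we homogenize all $\Sigma^0_2$ sets, using finite cells whose sizes need
not be computable.

The block homogenization method and the finite-one cancellation lemma are
taken from \cite{Cintioli}. Constructions by nested partitions go back to
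Lachlan \cite{Lachlan69,Lachlan72}, and following the orbits of a reduction
is a classical device from the theory of isols \cite{DM}. The use of
infinitesimals is suggested by the theory of dimension groups \cite{EHS}.

Section~\ref{sec:construction} constructs $U$, Section~\ref{sec:auto}
derives the automorphisms, and Section~\ref{sec:main} completes the proof of
the Main Theorem. Section~\ref{sec:ce} depends only on the preliminaries and
proves the Second Theorem.

\section{Preliminaries}

We work in ZFC and follow \cite{Odifreddi,Soare} for computability theory. A
many-one reduction is \emph{finite-one} if its fibres are finite, and
\emph{bounded finite-one} if their sizes have a common bound. We write
$\leq_{\fo}$ for finite-one reducibility. A set $A$ is bounded finite-one
reducible to $B$ exactly when it is one-one reducible to the join of
finitely many copies of $B$. ``Almost all'' means all but finitely many.

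It is convenient to allow arbitrary c.e.\ domains. A \emph{coloured set} is
a function $X\colon V\to\{0,1\}$, not necessarily computable, whose domain
$V\subseteq\N$ is c.e. Subsets of $\N$ are the coloured sets with domain
$\N$. A \emph{reduction} of $X$ to $Y$ is a partial computable injection
$f\colon\dom X\to\dom Y$ with $Y\circ f=X$. Let $\M$ be the resulting
partial order of degrees, and let $[X]$ be the degree of $X$.

Disjoint union induces a commutative, associative and monotone operation $+$
on $\M$. Its neutral element is the least degree $o$, that of the empty
function. By enumerating domains, we identify the degrees of coloured sets
with infinite domain with $\Done$; there $+$ is $\oplus$. The degrees below
$[Y]$ are those of the restrictions $Y\res W$ to c.e.\ sets
$W\subseteq\dom Y$. If $\dom Y$ is the disjoint union of c.e.\ sets $V$ and
$W$, then $[Y]=[Y\res V]+[Y\res W]$. For $x=[X]$, let $\infty x$ be the
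degree of the cylinder $\langle v,i\rangle\mapsto X(v)$.

\begin{lemma}[Decomposition and absorption]\label{lem:basic}
The following hold in $\M$.
\begin{enumerate}
\item If $x\leq y_1+y_2$, then $x=x_1+x_2$ for some $x_1\leq y_1$ and
$x_2\leq y_2$.
\item $y+x\leq y$ if and only if $\infty x\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the preimages of the two summands. For (ii), let $x=[X]$ and
$y=[Y]$, with $X$ nonempty. If $f$ reduces $Y\oplus X$ to $Y$, then
$\langle v,i\rangle\mapsto f^{i+1}(v)$, for $v$ in the summand $X$,
witnesses $\infty x\leq y$.

Conversely, let $g$ witness $\infty x\leq y$. Enumerate $\dom X\times\N$
without repetitions. For each pair $(v,i)$, pick an element of
$g(\{v\}\times\N)$ larger than all earlier picks. The picks form a
computable set $R$ with $[Y\res R]=\infty x$. Thus $y=\infty x+y'$ for some
$y'$, and $\infty x+x=\infty x$ gives $y+x=y$.
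\end{proof}

\begin{definition}
A \emph{base} is a degree $e\geq\mathbf0$ such that $\infty e=e$.
\end{definition}

Every degree $z$ lies below the base $\infty(z+\mathbf0)$. Let $e=[E]$ be a
base. By Lemma~\ref{lem:basic}, $y+x=y$ whenever $x\leq e\leq y$. Also,
$[X]\leq e$ whenever $X=E\circ f$ for a partial computable $f$, injective or
not. This applies in particular to every finite or partial computable
colouring $X$.

We quote the following result from \cite[Lemma~4.1]{Cintioli}.

\begin{lemma}[Finite-one cancellation]\label{lem:cancel}
Let $X,Y,Z\subseteq\N$. If $X\oplus Z\leq_1Y\oplus Z$ and $Z\leq_{\fo}Y$,
then $X\leq_1Y$.
\end{lemma}

The next lemma turns spare points into a reduction, even when they cannot be
located effectively.

\begin{lemma}[Spare points]\label{lem:spare}
Let $Y$ be a coloured set, let $W\subseteq\dom Y$ be c.e., and let
$X\subseteq\N$. Let $(V_j)_{j\in\N}$ be uniformly c.e.\ pairwise disjoint
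subsets of $\dom Y$ such that $Y$ has constant value $X(j)$ on $V_j$. If
each $V_j$ is infinite or is not contained in $W$, then
$[Y\res W]+[X]\leq[Y]$.
\end{lemma}

\begin{proof}
Assign values to the elements of the disjoint union of $W$ and $\N$ one at a
time, along a computable enumeration. To $j\in\N$ assign the first unused
element enumerated in $V_j$. To $w\in W$ assign $w$ itself if it is unused.
Otherwise $w$ was used in an earlier search through some $V_j$, and we
assign to $w$ the first unused element of that $V_j$.

Only $j$ and the members of $W\cap V_j$ receive values in $V_j$. If $V_j$ is
finite, there are at most $|V_j|$ of these. Hence every search terminates,
and the resulting injection preserves colours.
\end{proof}

The sets $V_j$ will come from orbits. Let $T$ and $W$ be disjoint c.e.\
sets, and let $f$ be a colour-preserving partial computable injection with
domain $T\cup W$ and range disjoint from $T$. The \emph{orbit} of $t\in T$
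is the sequence $f(t),f^2(t),\ldots$, continued for as long as its last term
belongs to $W$. Orbits are uniformly c.e., have no repetitions, and are
pairwise disjoint. The orbit of $t$ has the colour of $t$, and it is either
infinite or ends at a point outside $W$.

\section{The \texorpdfstring{$\Sigma^0_2$}{Sigma-2} homogenization
construction}\label{sec:construction}

An \emph{array} is a sequence $(C_j)_{j\in\N}$ of pairwise disjoint nonempty
finite sets, called \emph{cells}, such that their union is computable and
the index of the cell containing a given element is computable. We do not
require $|C_j|$ to be computable from $j$. The cells $C_{2p}$ and $C_{2p+1}$
form the $p$th \emph{pair}. The least elements of the cells form a
computable set.

\begin{theorem}[Homogenization]\label{thm:tower}
Let $e$ be a base. There are a set $U$, positive integers $m_n$, and arrays
$(C^n_j)_{j\in\N}$ with unions $P_n$, such that $C^0_j=\{j\}$, each cell of
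level $n+1$ is a union of cells of level $n$, and $U$ is constant on every
cell. Writing $U_n(j)$ for the colour of $C^n_j$, and
\[
  s_{n,i}=[\,j\mapsto U_n(2j+i)\,]\quad(i<2),
  \qquad a_n=[U_n]=s_{n,0}+s_{n,1},
\]
we have the following.
\begin{enumerate}
\item $s_{n,i}\geq e$ and $U\leq_{\fo}U_n$.
\item There are $w_n\in\M$ with $s_{n,i}=m_ns_{n+1,i}+w_n$ for both $i<2$.
If $4\mid n$, then $m_n=n!$ and $w_n=m_na_{n+1}$.
\item For every $\Sigma^0_2$ set $S$ and all large $n$, either
$S\cap P_n=\varnothing$ or $S$ meets every cell of level $n$.
\item If $y\geq a_l$ for some $l$, then $y=a_n+y'$ for some $n$ and $y'$.
\item For no $m\geq1$ and $n$ is there a reduction of $m$ copies of
$U\res(P_n\cap2\N)$ to $m$ copies of $U\res(2\N+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a set $E$ of degree $e$. The construction is not effective, but each
single level is. In passing from level $n$ to level $n+1$, we
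\emph{discard} a computable set of pairs and colour their cells permanently.
The colour is $0$ unless stated otherwise. The remaining cells are
distributed by a computable rule, so that the new cell with index $j$
consists of
\begin{itemize}
\item $m_n$ \emph{single} cells, whose indices have the parity of $j$, and
\item finitely many whole pairs.
\end{itemize}
Put $d_n=m_0\cdots m_{n-1}$. By induction, $C^n_j$ contains exactly $d_n$
more numbers of the parity of $j$ than of the other parity.

To \emph{keep} an infinite computable set of pairs means to renumber them in
increasing order and discard the others. In that case $m_n=1$ and all the
remaining cells are single. We use four kinds of steps.

\step{Division, for $n\equiv0\pmod4$.}
Let $m=m_n=n!$, and cut the pairs into consecutive groups of $3m+1$. In the
$p$th group, the first $m$ pairs supply the single cells of the new cells
$2p$ and $2p+1$. The next $m$ pairs go whole into the new cell $2p$, and the
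following $m$ into the new cell $2p+1$. The last pair is discarded with
colour $E(p)$.

\step{Homogenization, for $n\equiv1\pmod4$.}
Take the next set $S$ in a list of all $\Sigma^0_2$ sets. The statement that
pair $p$ is disjoint from $S$ is $\Pi^0_2$. Hence there are uniformly c.e.\
sets $I_p$ such that $I_p$ is infinite exactly when pair $p$ is disjoint
from $S$.

For $s=0,1,\ldots$, offer the pair $2\langle j,s\rangle+1$ to the index $j$.
If $j$ has accepted $k$ pairs so far, it accepts this one exactly when
$|I_{p,s}|>k$ for each previously accepted pair $p$. Acceptance is
decidable.

If some $j$ accepts infinitely many pairs, then all of them are disjoint
from $S$, and we keep these pairs. Otherwise each $j$ accepts finitely many
pairs. At least one of them meets $S$, since $j$ would otherwise accept
another. In this case let $m_n=1$, let the pair $2p$ supply the single cells
of the new cells $2p$ and $2p+1$, and add to the new cell $j$ all pairs
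accepted by $j$. Discard the rejected pairs. In either case the alternative
in (iii) holds at level $n+1$, and it persists at later levels.

\step{Splitting, for $n\equiv2\pmod4$.}
Take the next function $\psi$ in a list in which every partial computable
injection occurs infinitely often. If $\dom\psi$ misses some cell, keep all
pairs. Otherwise compute points $x_j\in C^n_j\cap\dom\psi$. The values
$\psi(x_j)$ are distinct, so we can compute $p_0<p_1<\cdots$ such that both
values belonging to the pair $p_k$ exceed $k$. Keep these pairs. The values
belonging to the kept cells then form a computable set $R$.

This secures (iv). Indeed, if $[Y]\geq a_l$, there is a reduction $\psi$ of
$U\res T$ to $Y$, where $T$ is the set of least elements of the cells of
level $l$. When $\psi$ is treated at a step $n\geq l$, we obtain a
computable $R\subseteq\dom Y$ with $[Y\res R]=a_{n+1}$.

\step{Diagonalization, for $n\equiv3\pmod4$.}
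List, each infinitely often, the pairs $(m,g)$ where $m\geq1$ and $g$ is a
partial computable injection from $\{0,\ldots,m-1\}\times2\N$ to
$\{0,\ldots,m-1\}\times(2\N+1)$, and take the next one. If $g$ is undefined
on some copy of an even element of $C^n_0$, keep all pairs. Otherwise, since
$C^n_0$ has more even than odd elements, $g$ sends a copy of some
$x\in C^n_0$ to a copy of some $x'\notin C^n_0$. Discard pair $0$ and, if
$x'\in P_n$, the pair containing $x'$. Colour the discarded cells so that
$x$ and $x'$ have different colours, and keep all other pairs. This secures
(v).

\step{Verification of (i) and (ii).}
Give colour $0$ to the numbers that are never discarded. This defines $U$,
which is constant on each cell. The cells of level $n$ with index of parity
$i$ fall into three computable families: single cells, members of whole
pairs, and discarded cells. Therefore
\[
  s_{n,i}=m_ns_{n+1,i}+w_n+e_{n,i},\qquad e_{n,i}\leq e .
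\]
Here $w_n$ does not depend on $i$, because the two members of a whole pair
have the same colour. At division steps, $w_n=m_na_{n+1}$ and $e_{n,i}=e$.
Since such steps occur cofinally, $s_{n,i}\geq e$ for all $n$. The term
$e_{n,i}$ is therefore absorbed, which proves (ii).

Finally, $[U\res(\N\setminus P_n)]\leq e\leq a_n$, because the colours
outside $P_n$ are many-one reducible to $E$. On $P_n$, the cell index is a
finite-one colour-preserving map to $U_n$. Thus $U\leq_{\fo}U_n$.
\end{proof}

\section{From homogeneity to automorphisms}\label{sec:auto}

Fix a base $e$ and the objects given by Theorem~\ref{thm:tower}, and keep
the notation $d_n=m_0\cdots m_{n-1}$. From now on we use only the statement
of that theorem. Note that $a_0\geq a_1\geq\cdots$.

\begin{definition}
A degree $y$ is \emph{thick} if $y\geq a_n$ for some $n$. Write $x\ll y$ if
$x+a_n\leq y$ for some $n$. A pair $(x,y)$ is \emph{tight} if $x\leq y$ but
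not $x\ll y$. Let $\NA$ be the set of $y\in\M$ such that $(y,y)$ is tight.
\end{definition}

By Lemma~\ref{lem:basic}, $y\notin\NA$ exactly when $\infty a_n\leq y$ for
some $n$. So $\NA$ is closed downwards and contains every degree that is not
thick. Both members of a tight pair belong to $\NA$.

\begin{lemma}[Sums of tight pairs]\label{lem:tight}
If $(x_1,y_1)$ and $(x_2,y_2)$ are tight, then so is $(x_1+x_2,y_1+y_2)$. In
particular, $\NA$ is closed under addition.
\end{lemma}

\begin{proof}
Suppose that $x_1+x_2+a_l\leq y_1+y_2$. Choose a coloured set $Y$ whose
domain is a disjoint union of c.e.\ sets $D_1$ and $D_2$, and a c.e.\ set
$W\subseteq\dom Y$, such that
\[
  [Y\res D_i]=y_i,\qquad [Y\res(W\cap D_i)]=x_i\qquad(i=1,2).
\]
Let $T$ be the set of least elements of the cells of level $l$. Fix a
reduction of $(U\res T)\oplus(Y\res W)$ to $Y$, and let
$O(t)\subseteq\dom Y$ be the orbit of $t\in T$. The sets
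\begin{align*}
  S_i&=\{t\in T: O(t)\cap D_i\not\subseteq W\}\qquad(i=1,2),\\
  S_3&=\{t\in T: O(t)\cap D_1\text{ is finite}\}
\end{align*}
are $\Sigma^0_2$. Choose $n\geq l$ so that each of them either misses $P_n$
or meets every cell of level $n$.

We claim that there is $i\in\{1,2\}$ such that each of the sets
\[
  V_j=D_i\cap\bigcup\{O(t):t\in T\cap C^n_j\}\qquad(j\in\N)
\]
is infinite or is not contained in $W$. If $S_1$ or $S_2$ meets every cell,
take the corresponding $i$. Otherwise all orbits starting in $T\cap P_n$ are
infinite. Then $i=2$ works if $S_3$ meets every cell. If $S_3$ misses $P_n$,
then $i=1$ works, since $T$ meets every cell of level $n$.

The sets $V_j$ are uniformly c.e.\ and pairwise disjoint, and $V_j$ has
colour $U_n(j)$. Lemma~\ref{lem:spare} gives $x_i+a_n\leq y_i$, contrary to
tightness.
\end{proof}

We next make sense of adding rational multiples of $s_{0,1}-s_{0,0}$.

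\begin{lemma}[Infinitesimal translations]\label{lem:shift}
There is an action $(\sigma_r)_{r\in\Q}$ of $(\Q,+)$ on the thick degrees,
by order automorphisms, such that for every thick $y$:
\begin{enumerate}
\item $\sigma_r(y+x)=\sigma_r(y)+x$ for all $x\in\M$;
\item $\sigma_r(y)\leq2y$;
\item for $r\neq0$, we have $\sigma_r(y)=y$ if and only if $y\notin\NA$.
\end{enumerate}
Moreover, $a_0\in\NA$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tower}(ii), every $s_{n,i}$ is thick. Let $H$ be the set
of finite nonempty sums of these degrees. Each $h\in H$ lies below a
multiple of $a_0$. By Theorem~\ref{thm:tower}(i), it is finite-one reducible
to every thick degree. Lemma~\ref{lem:cancel} therefore gives
\begin{equation}\label{eq:cancel}
  y+h\leq y'+h\ \Longrightarrow\ y\leq y'
  \qquad(y,y'\text{ thick},\ h\in H).
\end{equation}
Consider the formal differences $y-h$, with $y$ thick and $h\in H$, and put
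$y-h\leq y'-h'$ when $y+h'\leq y'+h$. By \eqref{eq:cancel} this is a
preorder. Its quotient is an ordered commutative monoid in which the thick
degrees embed and the members of $H$ are invertible. Any $x\in\M$ can be
added to a formal difference, by $(y-h)+x=(y+x)-h$.

Put $\varepsilon_n=s_{n,1}-s_{n,0}$. Theorem~\ref{thm:tower}(ii) gives
$\varepsilon_n=m_n\varepsilon_{n+1}$, and shows that every positive integer
divides $d_n$ for large $n$. For $r\in\Q$ we may thus define
\[
  r\varepsilon=(rd_n)\varepsilon_n\quad(n\text{ large}),
  \qquad \sigma_r(y)=y+r\varepsilon .
\]
The map $r\mapsto r\varepsilon$ is additive. We must check that
$\sigma_r(y)$ is an actual thick degree.

By Theorem~\ref{thm:tower}(iv), some $a_l$ is a summand of $y$. We have
$a_n=m_na_{n+1}+2w_n$ for every $n$, and $a_n=3m_na_{n+1}$ when $4\mid n$.
Hence for $n\geq l$ we can write $y=t_na_n+y_n$, with integers $t_n$ such
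that $t_n/d_n\to\infty$. Choose $n$ so that $k=rd_n$ is an integer and
$|k|<t_n$. Then
\[
  \sigma_r(y)=(t_n-k)s_{n,0}+(t_n+k)s_{n,1}+y_n .
\]
This is a thick degree below $2y$. So we have an action by order
automorphisms satisfying (i) and (ii).

For (iii), suppose first that $y+a_n\leq y$. For every $r$,
\[
  \sigma_r(y)\leq\sigma_r(y)+\sigma_{-r}(a_n)=y+a_n\leq y .
\]
Using this also for $-r$, we get $\sigma_r(y)=y$.

Conversely, suppose that $\sigma_r(y)=y$ with $r\neq0$. Then
$\sigma_m(y)=y$ for some integer $m\geq1$, which says that
$y+ms_{0,0}=y+ms_{0,1}$. Let $Y$ represent $y$, and let $X_i$ be the
disjoint union of $m$ copies of $U\res(2\N+i)$. Fix a reduction of
$X_0\oplus Y$ to $X_1\oplus Y$. The orbit of a point of $X_0$ either ends in
$X_1$ or is an infinite subset of $\dom Y$. The set $S$ of even numbers that
have a copy with infinite orbit is $\Pi^0_1$. If $S$ missed some $P_n$, the
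map sending a point to the end of its orbit would contradict
Theorem~\ref{thm:tower}(v). So $S$ meets every cell of some level $n$. Let
$V_j$ be the part in $\dom Y$ of the orbits that start at copies of elements
of $C^n_j$. Each $V_j$ is infinite, and Lemma~\ref{lem:spare} with
$W=\dom Y$ gives $y+a_n\leq y$.

Finally, if $a_0\notin\NA$, then $a_0+s_{0,0}=a_0+s_{0,1}$ by (iii). Then
\eqref{eq:cancel} gives $s_{0,0}=s_{0,1}$, contrary to
Theorem~\ref{thm:tower}(v).
\end{proof}

We now show that many additive functions remain after all tight pairs are
identified. The sets $B_g$ below are modelled on Spector's exact pairs
\cite{Spector}.

\begin{lemma}[Linearization]\label{lem:linear}
There are a $\Q$-vector space $\mathbb V$ of dimension $\cont$ and an
additive map $\nu\colon\NA\to\mathbb V$ whose range spans $\mathbb V$, such
that $\nu(u)=\nu(v)$ for every tight pair $(u,v)$.
\end{lemma}

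\begin{proof}
For $x,y\in\NA$, write $x\precsim y$ if
\[
  kx+u\leq ky+v\quad\text{for some $k\geq1$ and some tight pair }(u,v).
\]
This relation is reflexive and compatible with addition. It is transitive by
Lemma~\ref{lem:tight}: if also $k'y+u'\leq k'z+v'$, then
\[
  kk'x+(k'u+ku')\leq kk'z+(k'v+kv').
\]
The same lemma shows that $x+w\precsim y+w$ implies $x\precsim y$, since
$(kw+u,kw+v)$ is tight for $w\in\NA$. Clearly $kx\precsim ky$ implies
$x\precsim y$. Hence the quotient of $\NA$ by the associated equivalence
relation is a cancellative monoid whose group of differences is
torsion-free. Let $\mathbb V$ be the tensor product of this group with $\Q$,
and let $\nu$ be the natural map. The quotient monoid embeds in $\mathbb V$.
A tight pair $(u,v)$ satisfies both $u\precsim v$ and $v\precsim u$, the
latter because $v+u\leq u+v$.

Since $|\M|=\cont$, it remains to show that $\nu$ takes $\cont$ values. Give
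$(2^{<\N})^{\N}$ the product of the discrete topologies. For $g$ in this
space, let $B_g$ be the set whose $j$th column consists of the finite string
$g(j)$ followed by the characteristic sequence of $U$. Each column has
degree $a_0$, since $a_0\geq e$.

First, $[B_g]\in\NA$ for comeager many $g$. Fix $n$ and a computable
function whose range meets infinitely many columns. Every finite part of $g$
can be extended so that this function fails to reduce the cylinder of $U_n$
to $B_g$. Thus, for comeager many $g$, an inequality $\infty a_n\leq[B_g]$
would imply $\infty a_n\leq ka_0$ for some $k$. This is impossible, because
$ka_0\in\NA$.

Second, comeager many pairs $(g,h)$ have the following property:
\begin{itemize}
\item[$(*)$] every partial computable colour-preserving map from $B_g$ to
$B_h$ has its domain in finitely many columns.
\end{itemize}
Indeed, suppose that $\dom\psi$ meets infinitely many columns. Given finite
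parts of $g$ and $h$, choose $x\in\dom\psi$ in a column not yet specified by
$g$. Extend $h$ to decide $B_h(\psi(x))$, and extend $g$ to give $x$ the
other colour.

By Mycielski's theorem \cite[Theorem~19.1]{Kechris}, there is a perfect set
$G$ such that $[B_g]\in\NA$ for all $g\in G$, and $(*)$ holds for all
distinct $g,h\in G$. For such $g$ and $h$, suppose that
$k[B_g]+u\leq k[B_h]+v$ with $(u,v)$ tight. Write $v=[Y]$ and
$u=[Y\res W]$, and follow the orbits of the points of the first copy of
$B_g$ under a witnessing reduction. The orbits that end in a copy of $B_h$
define a partial computable colour-preserving map from $B_g$ to $B_h$. By
$(*)$, there is a column all of whose orbits stay in $\dom Y$. Each of these
orbits is infinite or ends outside $W$. The column contains a copy of $U$,
so Lemma~\ref{lem:spare} gives $u+a_0\leq v$, a contradiction. Hence the
values $\nu([B_g])$, for $g\in G$, are distinct.
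\end{proof}

\begin{theorem}[Homogeneity-to-Automorphisms]\label{thm:auto}
There are a group $\Lambda\cong\Q^{\cont}$ and a homomorphism
$\lambda\mapsto\pi_\lambda$ from $\Lambda$ to the automorphism group of
$(\M,\leq,+)$ such that:
\begin{enumerate}
\item $\pi_\lambda$ moves only thick members of $\NA$, and preserves every
bounded finite-one degree;
\item if $z$ is not thick and $\lambda\neq\lambda'$, then $\pi_\lambda$ and
$\pi_{\lambda'}$ differ at some degree above $z$;
\item every set of fewer than $\cont$ degrees is fixed pointwise by
$\pi_\lambda$ for $2^{\cont}$ values of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of thick members of $\NA$. It is invariant under
every $\sigma_r$, because $\sigma_r(y)\leq2y$. For $y,y'\in\Omega$ we have
$\sigma_r(y)+y'=y+\sigma_r(y')$. So the vector
\[
  \eta_r=\nu(\sigma_r(y))-\nu(y)
\]
does not depend on $y\in\Omega$. Let $\Lambda$ be the group of linear
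functionals $\mathbb V\to\Q$ that vanish on the countably many vectors
$\eta_r$. It is the dual of a space of dimension $\cont$, and hence is
isomorphic to $\Q^{\cont}$. Abbreviate $\lambda(\nu(y))$ to $\lambda(y)$. If
$y$ is not thick, then $(o,y)$ is tight, and so $\lambda(y)=0$. Define
\[
  \pi_\lambda(y)=
  \begin{cases}
    \sigma_{\lambda(y)}(y),& y\in\Omega,\\
    y,& y\notin\Omega .
  \end{cases}
\]
Since $\lambda(\sigma_r(y))=\lambda(y)$, we have
$\pi_\lambda\pi_{\lambda'}=\pi_{\lambda+\lambda'}$. In particular,
$\pi_\lambda$ is a bijection with inverse $\pi_{-\lambda}$.

\step{Addition is preserved.}
For $x,y\in\NA$, this follows from the additivity of $\lambda$ and
Lemma~\ref{lem:shift}(i). Suppose that $x\notin\NA$. Then $x$ is thick and
$x+y\notin\NA$. For a suitable $r$, Lemma~\ref{lem:shift} gives
\[
  \pi_\lambda(x)+\pi_\lambda(y)=\sigma_r(x+y)=x+y=\pi_\lambda(x+y).
\]

\step{Order is preserved.}
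Let $x\leq y$. If the pair is tight, then $x,y\in\NA$ and
$\lambda(x)=\lambda(y)$. If $x$ is thick, both degrees are moved by the same
$\sigma_r$. If $x$ is not thick, both are fixed.

If the pair is not tight, then $x+a_n\leq y$ for some $n$. Write
$\pi_\lambda(y)=\sigma_r(y)$. Let $q=\lambda(x)$ if $x\in\Omega$, and $q=0$
otherwise. Then
\[
  \pi_\lambda(x)\leq\pi_\lambda(x)+\sigma_{r-q}(a_n)
  =\sigma_r(x+a_n)\leq\sigma_r(y)=\pi_\lambda(y).
\]
The same argument applies to $\pi_{-\lambda}$, so $\pi_\lambda$ is an
automorphism.

\step{The remaining properties.}
Lemma~\ref{lem:shift}(ii) gives $\sigma_r(y)\leq2y$ and
$y\leq2\sigma_r(y)$, which proves (i). For (ii), choose $y\in\NA$ with
$\lambda(y)\neq\lambda'(y)$. Then $y$ is thick, $y+z\in\Omega$, and
$\nu(y+z)=\nu(y)$. By Lemma~\ref{lem:shift}(iii), the two automorphisms
differ at $y+z$. For (iii), require in addition that $\lambda$ vanish at
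those of the given degrees that lie in $\NA$. These functionals still form
the dual of a space of dimension $\cont$.
\end{proof}

\section{Automorphisms on every cone}\label{sec:main}

Each automorphism in Theorem~\ref{thm:auto} is the identity above
$\infty a_0$. To avoid every fixed cone, we combine $\aleph_1$ instances of
the theorem with pairwise disjoint supports.

\begin{corollary}\label{cor:main}
The Main Theorem holds.
\end{corollary}

\begin{proof}
Thick degrees belong to $\Done$, so each $\pi_\lambda$ restricts to an
automorphism of $(\Done,\leq,\oplus)$. These restrictions are distinct by
Theorem~\ref{thm:auto}(ii) with $z=o$. The upper bound $2^{\cont}$ holds
because $|\Done|=\cont$. Part (iii) of the Main Theorem is
Theorem~\ref{thm:auto}(iii).

For part (i), use a base $e\geq z$. Every thick degree lies above $e$. The
degree $e$ is not itself thick, since $a_n\leq e$ would give
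$\infty a_n\leq e\leq a_0$, whereas $a_0\in\NA$.

For part (ii), choose bases $e_\alpha$ for $\alpha<\omega_1$ by recursion,
and apply Theorems~\ref{thm:tower} and~\ref{thm:auto} to each. We mark the
resulting objects with the superscript $\alpha$. Countably many degrees
always have an upper bound, so we can arrange that
\[
  e_\alpha\geq\infty a_0^\beta\qquad(\beta<\alpha).
\]
A member of $\Omega^\alpha$ then lies outside $\NA^\beta$ for all
$\beta<\alpha$. Thus the sets $\Omega^\alpha$ are pairwise disjoint.

Identify every $\Lambda^\alpha$ with $\Q^{\cont}$. For
$\lambda\in\Q^{\cont}$, let $\Pi_\lambda$ agree with $\pi^\alpha_\lambda$ on
$\Omega^\alpha$ for each $\alpha$, and be the identity elsewhere. This is a
bijection. On any finite set of degrees it agrees with a finite composition
of the maps $\pi^\alpha_\lambda$. It is therefore an automorphism that
preserves every bounded finite-one degree.

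Let $z$ be any degree. We have $a^\alpha_n\in\Omega^\alpha$, and $z$ has
only countably many predecessors. So there is an $\alpha$ such that $z$ lies
above no $a^\alpha_n$. By Theorem~\ref{thm:auto}(ii) for this $\alpha$, the
maps $\Pi_\lambda$ have pairwise distinct restrictions to the cone above
$z$.
\end{proof}

\begin{remark}
These automorphisms preserve every many-one degree and hence fix its
greatest one-one degree. So they also preserve $\leq_m$, $\leq_{tt}$,
$\leq_T$, cylindrification and the jump. Even with all of these in the
language, $\Done$ is not biinterpretable with second-order arithmetic using
parameters. Indeed, suppose that a standard copy of second-order arithmetic,
and the map from codes of sets to their degrees, were definable from
parameters. Then every automorphism fixing the parameters would be the
identity, contrary to part (iii).
\end{remark}

\section{The computably enumerable degrees}\label{sec:ce}

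We now build a c.e.\ bounded finite-one degree that consists of a dense
chain of infinite antichains, and whose members split off from every degree
above them.

\begin{theorem}[A dense chain of antichains]\label{thm:ce}
Let $e$ be a c.e.\ base other than $[K]$. There is a c.e.\ set $A$ such that
the set $J$ of one-one degrees in its bounded finite-one degree has the
following properties.
\begin{enumerate}
\item Every member of $J$ is strictly above $e$. Every element of $\M$ below
a member of $J$ belongs to $J$ or is at most $e$.
\item If $x\in J$ and $x\leq y$, then $y=x+y'$ for some $y'\in\M$.
\item There is an additive map $\mu$ from $J$ onto the positive elements of
$\mathbb Z[1/3]$, with infinite fibres, such that $x<y$ if and only if
$\mu(x)<\mu(y)$. Also, $2x\neq2y$ for distinct $x,y\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a c.e.\ set of degree $e$, so that $K\nleq_mE$. Let $(\varphi_n)$
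and $(\psi_n)$ be effective lists of all partial computable functions and
all partial computable injections, respectively.

A \emph{block} of level $0$ and type $i<2$ is a singleton $\{x\}$ with
$x\equiv i\pmod2$. A block of level $n+1$ and type $i$ is a disjoint union
of three blocks of level $n$, two of type $i$ and one of type $1-i$. A
sequence of nonempty finite sets is \emph{increasing} if the maximum of each
is less than the minimum of the next.

The construction maximizes the number of points of $\dom\psi_n$ in a block,
as in a maximal set construction. It also uses the standard device of coding
$K$ into $A$ for as long as $\varphi_n$ appears to reduce $A$ to $E$.

\step{Construction.}
The nodes are the finite sequences $\alpha$ with
$\alpha(n)\in\{0,\ldots,3^n\}^2$. Of two siblings, the one whose last entry
is lexicographically larger is \emph{stronger}. Each node $\alpha$ has a
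\emph{working list} and a \emph{reserve list} of blocks of level $|\alpha|$,
both initially empty. At stage $s$, append $\{s\}$ to the working list of
the root and visit a node $\beta=\alpha^\frown(k_0,k_1)$. Every node other
than the root is to be visited infinitely often. Put $n=|\alpha|$.

A working block $b$ of $\alpha$ is \emph{available} if it is still disjoint
from $A$ and is not contained in a block listed by a stronger sibling of
$\beta$. If $b$ has type $i$, a \emph{marking} of $b$ is a set
$b^*\subseteq b\cap\dom\psi_{n,s}$ of size $k_i$. Its \emph{span} is
$b\cup\psi_n(b^*)$. The node $\beta$ \emph{acts} if there are nine available
marked blocks, of types $0,0,1,1,1,0,0,0,1$, whose spans are increasing and
lie above all spans used earlier by $\beta$. It then does the following.
\begin{itemize}
\item It groups the nine blocks in consecutive threes. It appends the first
two new blocks to its working list and the third to its reserve list.
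\item It empties the lists of its weaker siblings and their descendants.
\item It enumerates into $A$ every working block of $\alpha$ that is not
contained in a block listed by $\beta$ or by a stronger sibling.
\end{itemize}

Whether or not $\beta$ acts, it then \emph{codes}. Let $\ell(n,s)$ be the
largest $l\leq s$ such that, for all $x<l$, $\varphi_{n,s}(x)$ converges and
$A_s(x)=E_s(\varphi_n(x))$. Among the existing entries of its reserve list,
$\beta$ enumerates into $A$ entry $2j+1$ for each $j\in E_s$, and entry $2j$
for each $j\in K_s$ with $j<\ell(n,s)$.

\step{The final lists.}
The following invariants hold by induction on the stage. The blocks listed
by one node are pairwise disjoint, and so are those listed by distinct
siblings. Except at the root, each listed block is a union of three working
blocks of the parent. Each listed block is contained in $A$ or disjoint from
$A$. Moreover, once the lists of a node are no longer emptied, its reserve
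blocks enter $A$ only through its own coding. Its working blocks enter $A$
only through the action of a child, or while contained in a block listed by
a child.

Suppose that the lists of $\alpha$ are emptied only finitely often, and that
$\alpha$ receives infinitely many working blocks of each type. Then some
child acts infinitely often. Otherwise almost all these blocks would remain
available forever, and the child with last entry $(0,0)$ would act again.
The strongest child that acts infinitely often inherits both properties of
$\alpha$.

Starting at the root, we obtain a path. Let $\mathcal B_n$ and
$\mathcal Q_n$ be the final working and reserve lists of its node of length
$n$, and let $B_n$ and $Q_n$ be their unions. The lists are computable and
increasing, so their unions are computable. Call a block \emph{live} if it
is disjoint from the final set $A$. We establish three facts.
\begin{enumerate}[label=\textup{(\alph*)}]
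\item Almost all elements of $B_n\setminus(B_{n+1}\cup Q_{n+1})$ belong to
$A$.
\item $A\nleq_mE$. Entry $2j+1$ of $\mathcal Q_{n+1}$ lies in $A$ exactly
when $j\in E$, and almost all its even entries are live.
\item For $c\in\mathcal B_{n+1}$, let $c^*$ be the union of its three
markings. Then $|c^*|$ depends only on the type of $c$, the sets
$c\cup\psi_n(c^*)$ form a computable increasing sequence, and
$c^*=c\cap\dom\psi_n$ for almost all live $c$.
\end{enumerate}
Fact (a) holds because the node of length $n+1$ on the path acts infinitely
often, while its stronger siblings list only finitely many blocks.

For (b), suppose that $\varphi_n$ reduces $A$ to $E$. Then
$\ell(n,s)\to\infty$, and entry $2j$ of $\mathcal Q_{n+1}$ lies in $A$
exactly when $j\in K$. This gives $K\leq_mA\leq_mE$, a contradiction. So
$\varphi_n$ is not a reduction, $\ell(n,s)$ is bounded in $s$, and (b)
follows. In particular, $\mathcal B_n$ has infinitely many live blocks of
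each type.

In (c), only the last assertion needs proof. Let $(k_0,k_1)$ be the last
entry of the node of length $n+1$ on the path. If the assertion fails, then
for some $i$ the live members of $\mathcal B_{n+1}$ have infinitely many
constituents of type $i$ with more than $k_i$ points in $\dom\psi_n$. They
also have infinitely many constituents of type $1-i$ with at least $k_{1-i}$
such points. Each of these is eventually always available to the stronger
sibling obtained by increasing $k_i$ by one. The minima of their spans tend
to infinity, because $\psi_n$ is injective. That sibling therefore acts
infinitely often, a contradiction.

\step{Coordinates.}
Write $\langle V\rangle=[A\res V]$ for c.e.\ $V$, and put
$Z_n=A\cup(\N\setminus B_n)$. By (a) and (b), $\langle V\rangle\leq e$
whenever $V$ is almost contained in some $Z_n$.

Let $T_{n,i}$ be the set of least elements of the blocks of type $i$ in
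$\mathcal B_n$, and put $u_{n,i}=\langle T_{n,i}\rangle$. Then
\[
  u_{n,i}=2u_{n+1,i}+u_{n+1,1-i}+\langle T_{n,i}\setminus B_{n+1}\rangle .
\]
The last term equals $e$, since each entry of $\mathcal Q_{n+1}$ has
constituents of both types. So every $u_{n,i}$ is at least $e$, and the last
term is absorbed. With $u_n(a,b)=au_{n,0}+bu_{n,1}$ for $a,b\in\N$, we
obtain
\begin{equation}\label{eq:refine}
  u_n(a,b)=u_{n+1}(2a+b,\,a+2b).
\end{equation}
In particular, $u_{n,i}\leq[A]=u_0(1,1)\leq3^{n+1}u_{n,i}$. Thus
$u_n(a,b)\in J$ whenever $(a,b)\neq(0,0)$.

Let $V=\dom\psi_n$ and $V^*=\bigcup\{c^*:c\in\mathcal B_{n+1}\}$. By (c),
both $V^*$ and $\psi_n(V^*)$ are computable, and $V\setminus V^*$ is almost
contained in $Z_{n+1}$. Hence
\begin{equation}\label{eq:core}
  \langle V\rangle=\langle V^*\rangle+\langle V\setminus V^*\rangle,
  \qquad \langle V^*\rangle=u_{n+1}(a,b),
  \qquad \langle V\setminus V^*\rangle\leq e
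\end{equation}
for some $a$ and $b$. Every c.e.\ set is the domain of some $\psi_n$, and
every $x$ below a multiple of $[A]$ is a finite sum of degrees
$\langle V\rangle$. By \eqref{eq:refine} and \eqref{eq:core}, such an $x$ is
either at most $e$ or equal to some $u_n(a,b)$ with $(a,b)\neq(0,0)$. Since
$A\nleq_mE$, this proves (i). It also shows that $\langle V\rangle\leq e$
forces $V^*=\varnothing$, so that
\begin{equation}\label{eq:small}
  \langle V\rangle\leq e\ \Longrightarrow\
  V\text{ is almost contained in $Z_m$ for all large }m .
\end{equation}

For (ii), write $x=\sum_r\langle V_r\rangle$ and $y=[Y]$. A reduction
consists of functions $\psi_{n_r}$ with domains $V_r$ and disjoint ranges.
Form $V_r^*$ using $\psi_{n_r}$. The set $R=\bigcup_r\psi_{n_r}(V_r^*)$ is
computable, and it is nonempty because $x\nleq e$. So
$[Y\res R]=\sum_r\langle V_r^*\rangle$ absorbs the remainders in
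\eqref{eq:core}, and equals $x$. This proves (ii).

\step{Comparison.}
Suppose that $u_n(a,b)\leq u_n(a',b')$. We claim that, after sufficiently
many applications of \eqref{eq:refine}, the inequality holds in each
coordinate.

Represent the two sides by copies of $A\res T_{n,0}$ and $A\res T_{n,1}$.
Between individual copies, a reduction induces finitely many partial
injections $\psi_j$. Choose $m$ larger than $n$ and all these indices $j$.
Let $V$ be the set of numbers that are sent into $Z_m$ by one of these
injections. Then $\langle V\rangle\leq e$. By \eqref{eq:small}, there is
$m'\geq m$ such that almost all live blocks of $\mathcal B_{m'}$ are
disjoint from $V$.

Choose such a block $c$, of either prescribed type, that contains none of
the finitely many live exceptions to (c) for the indices $j$. Let $x\in c$
belong to the domain of one of the $\psi_j$, and let $c'\subseteq c$ be its
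block in $\mathcal B_{j+1}$. Then $x\in(c')^*$ and
$\psi_j(x)\in B_m\subseteq B_{j+1}$. The sets in (c) are increasing, so
$\psi_j(x)$ lies in no other block of $\mathcal B_{j+1}$. Hence
$\psi_j(x)\in c'\subseteq c$. The reduction thus maps the points over $c$ on
the left injectively to the points over $c$ on the right. Their numbers are
the coordinates at level $m'$ for the type of $c$, which proves the claim.

Each application of \eqref{eq:refine} triples $a+b$ and preserves $a-b$. The
claim and its obvious converse therefore give
\[
  u_n(a,b)\leq u_n(a',b')
  \iff a+b<a'+b'\ \text{ or }\ (a,b)=(a',b').
\]
So $\mu(u_n(a,b))=(a+b)/3^n$ is well defined, additive, and determines the
strict order. Doubling is injective. The fibre over $q$ has $3^nq+1$
distinct members at each large level $n$, and so is infinite. This proves
(iii).
\end{proof}

Any permutation of the individual antichains now extends to all degrees.

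\begin{lemma}[Extension]\label{lem:extend}
Let $J$ and $\mu$ be as in Theorem~\ref{thm:ce}. Call $d\in\M$ \emph{thin}
if it lies above no member of $J$, and put
$F=\{x+d:x\in J,\ d\text{ thin}\}$. For $y=x+d\in F$, the degree $x$ is
determined by $y$. Every permutation $\theta$ of $J$ that preserves $\mu$
extends to an automorphism of $(\M,\leq)$, given by
\[
  \widehat\theta(x+d)=\theta(x)+d\ \text{ on }F,
  \qquad \widehat\theta(y)=y\ \text{ for }y\notin F .
\]
\end{lemma}

\begin{proof}
Throughout, $x,x'\in J$ and $d,d'$ are thin. By Theorem~\ref{thm:ce}(i), a
thin degree below a member of $J$ is at most $e$, and so is absorbed by
every member of $J$. We first show that
\begin{equation}\label{eq:sup}
  x+d\leq y\iff x\leq y\text{ and }d\leq y .
\end{equation}
For the nontrivial direction, write $y=x+y'$ and $d=d_1+d_2$, with
$d_1\leq x$ and $d_2\leq y'$. Then $x+d=x+d_2\leq y$.

In the same way, Lemma~\ref{lem:basic}(i) shows that $x\leq x'+d'$ exactly
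when $x\leq x'$, and that $d\leq x'+d'$ exactly when $d\leq e+d'$. Hence
\[
  x+d\leq x'+d'\iff x\leq x'\text{ and }d\leq e+d' .
\]
So $x$ is determined by $x+d$. Since $\theta$ is an order automorphism of
$J$, the map $\widehat\theta$ is a well-defined order automorphism of $F$.

Now let $y\notin F$. If $y\leq x+d$, write $y=y_1+y_2$ with $y_1\leq x$ and
$y_2\leq d$. Then $y_1\notin J$, so $y\leq e+d\leq\theta(x)+d$. If
$x+d\leq y$, write $y=x+y'$. Then $y'$ is not thin, so $x+t\leq y$ for some
$t\in J$. Since $\mu(\theta(x))<\mu(x+t)$, we have $\theta(x)\leq y$, and
\eqref{eq:sup} gives $\theta(x)+d\leq y$. Thus $\widehat\theta$ preserves
the order. So does its inverse, which is the extension of $\theta^{-1}$.
\end{proof}

\begin{corollary}\label{cor:ce}
The Second Theorem holds.
\end{corollary}

\begin{proof}
The base $e=\infty(z+\mathbf0)$ is c.e. It differs from $[K]$, because every
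many-one complete c.e.\ set is one-one complete. Apply Theorem~\ref{thm:ce},
and let $\Sym(\N)$ permute one fibre of $\mu$. The extensions in
Lemma~\ref{lem:extend} form an action on $\Done$. They preserve bounded
finite-one degrees, and hence the set of c.e.\ degrees. They move only
degrees strictly above $e$, and they act faithfully on $J$.

Given finitely many parameters, choose a value $q$ of $\mu$ such that no
parameter has the form $x+d$ with $\mu(x)=q$ and $d$ thin. Let $\theta$
exchange two elements $x,x'$ of that fibre. Then $\widehat\theta$ fixes the
parameters, and
\[
  \widehat\theta(x+x)=2x\neq2x'=\widehat\theta(x)+\widehat\theta(x).
\]
The degrees in this display are c.e. Hence $\oplus$ is not definable from
these parameters in either structure.
\end{proof}

\section{Conclusion}

The order and the join do not determine the one-one degrees, even up to
complementation and even on a cone. The automorphism group has the largest
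possible cardinality, and every automorphism base has cardinality $\cont$.
For the countable partial order of c.e.\ one-one degrees, the groups that
act faithfully are exactly those that embed in $\Sym(\N)$.

Two questions remain open. Our automorphisms preserving $\oplus$ use linear
functionals obtained from the axiom of choice. Is any such automorphism,
other than the identity and complementation, induced by a Borel map on
$2^{\N}$? And do the c.e.\ one-one degrees have a nontrivial automorphism
that preserves $\oplus$?

\end{document}
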